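\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rmd}{\mathrm{d}}

\title{\bf Quantum Moduli Spaces and Strong Coupling Limits\\ in Asymmetric Freely Acting Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance conjecture has been checked in a freely acting asymmetric $\Z_6$ orbifold of type IIB string theory with eight supercharges, using its classical $STU$ moduli space. We carry this test into the quantum theory, at all values of the string coupling, for three five-dimensional limits of the model. Assuming the standard six-dimensional dualities, we find piecewise cubic prepotentials on explicit polygons. In two of the limits a classical infinite distance point is cut off by tensionless strings at finite distance. In the third, the strong coupling cusp splits into two heterotic limits and one type II limit. Every infinite distance limit in the vector multiplet moduli spaces of these three theories is a decompactification or an emergent string limit, and obeys the sharpened distance conjecture.
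\end{abstract}

\tableofcontents

\section{Introduction}

Asymmetric orbifolds \cite{NSV} give solvable string vacua with few moduli and no evident geometric description. They are therefore good places to test the distance conjecture \cite{OV}, its sharpened form \cite{sharp} and the emergent string conjecture \cite{LLW}. Gkountoumis, Hull, Nian and Vandoren \cite{GHNV} made such a test for a freely acting $\Z_6$ orbifold of type IIB theory on $T^4\times T^2$. They showed that the shift reduces the duality group to congruence subgroups, and they identified the light towers at all cusps of the torus moduli $T$ and $U$. Their analysis uses the classical metric and the perturbative spectrum. It leaves open the quantum corrections and the cusps of the dilaton $S$.

With eight supercharges these are not small omissions, since loop corrections can grow as fast as the classical terms near a cusp. The general results for locally symmetric moduli spaces \cite{Baines} then no longer apply. The possible asymptotic forms of a five-dimensional prepotential have been classified \cite{KLW,positivity}, but this does not say which limits a given model has.

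In this paper we answer that question for three five-dimensional limits of the model of \cite{GHNV}. Two of them are the double cusps $(T,U)\to(0,0)$ and $(i\infty,i\infty)$, at which the model becomes the $\Z_6$ orbifold of type IIA or IIB on $T^4\times S^1$. The third lies at the strong coupling cusp $S\to0$. Classically each has the moduli space $\mathbb{R}^+\times\mathbb{R}^+$, and it was argued in \cite{GHV} that such five-dimensional moduli spaces are not corrected. For the vector multiplets of this model we find that they are. The results are \eqref{FB}, \eqref{FA} and \eqref{FC}. The first and last are exact everywhere. The second is exact outside one corner, which we show contains no infinite distance limit.

Our main tool is the duality of Sen and Vafa \cite{SV}, which gives each five-dimensional theory two weakly coupled regions. Reconstructing a moduli space from its BPS spectrum is familiar for Calabi-Yau compactifications \cite{reconstruction}. Dual descriptions of other asymmetric orbifolds have been studied in \cite{GHI,BHTV}, and with sixteen supercharges in \cite{islands}. What makes the present problem solvable is that the locus where a BPS particle is massless is a straight line. It must reach the boundary of the moduli space, where the spectrum is known.

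Section \ref{sec:FAO} states our assumptions and introduces the duality frames. Section \ref{sec:BPS} computes the BPS index in each frame. Section \ref{sec:moduli} constructs the moduli spaces and examines their infinite distance limits, and section \ref{sec:concl} discusses the scope of the results. Two appendices describe the small radius limits and give independent checks.

\section{Freely acting orbifolds and their duals}\label{sec:FAO}

\subsection{General remarks}\label{sec:general}

A five-dimensional $\mathcal N=2$ theory with two vector multiplets has three real scalars $X^I$ and a prepotential $\F(X)$ that is homogeneous of degree three. The moduli space is the surface $\F=1$, with metric
\begin{equation}\label{metric}
\rmd s^2=-\tfrac12\,\partial_I\partial_J\log\F\;\rmd X^I\rmd X^J .
\end{equation}
We regard it as a region of the projective plane with coordinates $X^I$. The mass of a BPS particle is the absolute value of an integral linear form $\gamma(X)$, and we call the line $\gamma=0$ a wall. A BPS string of charge $D$ has tension proportional to $D^I\partial_I\F$. We take the following standard properties as our assumptions.

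\begin{itemize}
\item[(i)] The BPS spectrum is independent of $X$, and $\F$ is a cubic polynomial between walls. If $N$ hypermultiplets become massless at a wall, then on crossing to $\gamma<0$
\begin{equation}\label{flop}
\F\to\F+\tfrac N6(-\gamma)^3 .
\end{equation}
If a vector multiplet, or the tower of a superconformal theory, becomes massless, then the moduli space ends at the wall and a string becomes tensionless there. There are no other singularities with $\F>0$ \cite{Witten96,IMS}.

\item[(ii)] Suppose that a circle decompactifies, with Kaluza-Klein (KK) mass $M\to0$. Then $\F=\frac12MJ^2+O(M^2)$, where $J\cdot c$ is the mass of a wrapped six-dimensional string of charge $c$. We call the line $M=0$ an edge. A wall can cross an edge only where a six-dimensional string becomes tensionless.

\item[(iii)] The dualities of type II theory on $T^4$ and on K3 hold \cite{dualities,Witten95}, and they persist under twisted reduction on a circle \cite{VW,SV}.
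\end{itemize}

We write $x_+=\max(x,0)$. Orient all walls so that $\gamma>0$ in one reference chamber. By \eqref{flop}, each hypermultiplet wall then adds $\frac N6(-\gamma)_+^3\geq0$ to $\F$. Hence a prepotential computed from an incomplete list of walls is a lower bound for the true one.

\subsection{Duality frames}\label{sec:frames}

The orbifold of \cite{GHNV} combines a twist $g$ of $T^4$ with a shift of order six on a circle of radius $\mathcal R_5$. The twist has mass parameters
\begin{equation}
(m_1,m_2,m_3,m_4)=2\pi\left(\tfrac12,\tfrac16,\tfrac13,0\right).
\end{equation}
The left-moving supercharges are rotated by $m_1,m_3$ and the right-moving ones by $m_2,m_4$. In type IIB the pairs $(m_1,m_2)$ and $(m_3,m_4)$ act on the two six-dimensional chiralities. Passing to type IIA exchanges $m_1$ and $m_3$. The Sen-Vafa duality exchanges the fundamental string with the NS5-brane on $T^4$, and it exchanges $m_1$ and $m_2$ \cite{SV}.

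There are therefore three perturbative frames, listed in table \ref{tab:frames}. We label a frame by the order $p$ of the right-moving rotation. The left-moving angles $\theta<\theta'$ are the two elements of $\{\frac16,\frac13,\frac12\}$ other than $\frac1p$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$p$ & $(\theta,\theta')$ & $\tilde u$ & $u$ & $\nu$ & Winding mass & Walls $(k,n;N)$\\
\hline\hline
6 & $(\frac13,\frac12)$ & $(\frac56,\frac16)$ & $(\frac16,\frac16)$ & 1 & $x$ & $(1,2;1),\ (1,1;2)$\\
3 & $(\frac16,\frac12)$ & $(\frac23,\frac13)$ & $(\frac13,\frac13)$ & 9 & $y$ & $(1,1;9),\ (3,1;1)$\\
2 & $(\frac16,\frac13)$ & $(\frac12,\frac16)$ & $(\frac12,\frac12)$ & 8 & $z$ & $(1,1;8),\ (2,1;2)$\\
\hline
\end{tabular}
\caption{The three frames. Here $\tilde u$ and $u$ are the left and right-moving twist vectors, and $\nu=\sqrt{\det(1-g)}$ is the degeneracy of the $g$-twisted ground state. The walls are derived in section \ref{sec:BPS}.}
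\label{tab:frames}
\end{table}

In five dimensions the frames pair up into three theories.
\begin{itemize}
\item Theory A is the type IIA orbifold. It has frames 6 and 3, and arises at $(T,U)\to(0,0)$.
\item Theory B is the type IIB orbifold. It has frames 6 and 2, and arises at $(T,U)\to(i\infty,i\infty)$.
\item Theory C has frames 3 and 2. It is reached from B by passing to frame 2 and shrinking the second circle of $T^2$. In the original variables this is the region $(S,T,U)\to(0,i\infty,0)$.
\end{itemize}
We write $a$ for the mass $1/\mathcal R_5$ of the momentum mode. We write $w=x$, $y$ or $z$ for the mass $\mathcal R_5/6\alpha'$ of a string with winding number $\frac16$, depending on the frame.

\section{BPS states of the $\Z_6$ model}\label{sec:BPS}

\subsection{The index}

Let $\I[k,l]$ be the generating function of perturbative BPS states in the $g^k$-twisted sector with $g^l$ inserted. A half-hypermultiplet counts as $+1$ and a vector multiplet as $-2$. We write $\e(\zeta)=e^{2\pi i\zeta}$ and $q=\e(\tau)$.

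If $\gcd(k,l,6)>1$, then $g^k$ and $g^l$ preserve additional supercharges and $\I[k,l]=0$. The remaining pairs form one modular orbit. In the Green-Schwarz formalism
\begin{equation}
\I[0,1]=-12\prod_{r\geq1}\frac{\prod_\pm\big(1-\e(\pm\theta)q^r\big)^2\big(1-\e(\pm\theta')q^r\big)^2}{(1-q^r)^4\prod_{\pm,\pm}\big(1-\e(\pm\theta\pm\theta')q^r\big)} .
\end{equation}
The factor $12=4\sin^2\frac\pi6\cdot4\sin^2\frac\pi3\cdot4\sin^2\frac\pi2$ comes from the fermion zero modes. Now recall the Weierstrass identity
\begin{equation}
\wp(\zeta)-\wp(\zeta')=-\frac{\sigma(\zeta+\zeta')\,\sigma(\zeta-\zeta')}{\sigma(\zeta)^2\,\sigma(\zeta')^2}.
\end{equation}
It shows that $\I[0,1]$ is proportional to $1/(\wp(\theta)-\wp(\theta'))$. Fixing the constant at $q=0$ and applying modular transformations, we obtain for $\gcd(k,l,6)=1$
\begin{equation}\label{index}
\I[k,l]=\frac{\nu}{P\big(\theta(k\tau+l)\big)-P\big(\theta'(k\tau+l)\big)}\,,\qquad
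P(\zeta)=\sum_{r\in\Z}\frac{q^r\e(\zeta)}{(1-q^r\e(\zeta))^2}\,.
\end{equation}

\subsection{Twisted sectors}\label{sec:twisted}

A BPS state with momentum $n$ and winding number $k/6$ has mass $|na-kw|$ and left-moving energy $E=-nk/6$. Such states are counted by the coefficient of $q^E$ in $\frac16\sum_l\e(nl/6)\,\I[k,l]$. Walls require $nk>0$, so only the polar terms matter.

For $0<\xi\leq\frac12$, the leading terms of $P(\xi\tau+\eta)$ are $\e(\eta)q^\xi+\e(-\eta)q^{1-\xi}$. Up to $(k,l)\to(-k,-l)$, which gives the antiparticles, the polar terms of \eqref{index} are therefore
\begin{equation}\label{polar}
\begin{aligned}
p=6:&\quad \I[1,l]\sim\e(-\tfrac l3)\,q^{-1/3}+2\,\e(-\tfrac l6)\,q^{-1/6},\\
p=3:&\quad \I[1,l]\sim9\,\e(-\tfrac l6)\,q^{-1/6},\qquad \I[3,l]\sim3(-1)^{l+1}q^{-1/2}\quad(3\nmid l),\\
p=2:&\quad \I[1,l]\sim8\,\e(-\tfrac l6)\,q^{-1/6},\qquad \I[2,l]\sim4\,\e(-\tfrac l6)\,q^{-1/3}\quad(2\nmid l).
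\end{aligned}
\end{equation}
The sum over $l$ gives the last column of table \ref{tab:frames}. The first line reproduces the hypermultiplets that become massless at $T=12U$ and $T=6U$ in \cite{GHNV}.

We must still exclude massless vector multiplets, which could cancel against hypermultiplets in the index. The left-moving vacuum energy in sector $k$ is $-\min(\|k\theta\|,\|k\theta'\|)$, where $\|\cdot\|$ is the distance to the nearest integer. It is negative only in the sectors shown in \eqref{polar}. A fermionic oscillator raises it at least to zero, so the states with $E<0$ have no left-moving spin.

For $k=1$ the right-movers are twisted and supply only half-hypermultiplets. For the other two walls, a massless vector multiplet would imply a Weyl reflection
\begin{equation}\label{weyl}
a\to\tfrac kn\,w,\qquad w\to\tfrac nk\,a .
\end{equation}
This would map a state in the $k=1$ sector to one of momentum $\frac13$ or $\frac12$, which is not in the charge lattice. So each entry $(k,n;N)$ of table \ref{tab:frames} represents exactly $N$ hypermultiplets.

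\section{Moduli space and the swampland}\label{sec:moduli}

\subsection{The one-loop prepotential}

At weak coupling $\F=6saw+f(a,w)$, where $s\gg a,w$ is the dilaton and $f$ is the one-loop term, as for the heterotic string \cite{AFT}. The factor 6 appears because the KK mass of the circle of length $2\pi\mathcal R_5/6$ is $M=6a$. The limits $a\to0$ and $w\to0$ are both decompactifications, so $f$ vanishes on both.

For $w>2a$ we can remove the terms $a^2w$ and $aw^2$ by shifting $s$, which leaves a multiple of $a^3$. Its coefficient follows from \eqref{flop} and $f(a,0)=0$. Table \ref{tab:frames} gives $\sum Nn^3=10$ in all three frames. Hence
\begin{equation}\label{oneloop}
\F=6saw-\tfrac53a^3+\Phi_p(w),
\end{equation}
where
\begin{equation}\label{Phi}
\begin{aligned}
\Phi_6(x)&=\tfrac16(2a-x)_+^3+\tfrac13(a-x)_+^3,\\
\Phi_3(y)&=\tfrac32(a-y)_+^3+\tfrac16(a-3y)_+^3,\\
\Phi_2(z)&=\tfrac43(a-z)_+^3+\tfrac13(a-2z)_+^3 .
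\end{aligned}
\end{equation}
The term $-\frac53a^3$ cannot be removed by redefining $s$. Appendix \ref{app:CS} derives it again from the KK towers.

The two frames of a given theory are joined along the edge $a=0$. This edge is the dilaton line of maximal supergravity in six dimensions, and no wall crosses it. The two cubics must agree near it, so $sw=s'w'$ as polynomials. With the six-dimensional normalisation this gives $s=w'$ and $s'=w$: the dilaton of one frame is the winding mass of the other. The walls found so far thus give
\begin{equation}\label{F0}
\F_0=6aww'-\tfrac53a^3+\Phi_p(w)+\Phi_{p'}(w') .
\end{equation}
We have not yet excluded walls of non-perturbative states that carry both winding charges. Below we will also use the expansions
\begin{equation}\label{small}
\begin{aligned}
\Phi_6-\tfrac53a^3&=-3a^2x+2ax^2-\tfrac12x^3 &&(x<a),\\
\Phi_3-\tfrac53a^3&=-6a^2y+9ay^2-6y^3 &&(3y<a),\\
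\Phi_2-\tfrac53a^3&=-6a^2z+8az^2-4z^3 &&(2z<a).
\end{aligned}
\end{equation}

\subsection{Tensionless strings at finite distance}\label{sec:finite}

We now follow the two remaining edges of theories A and B to strong coupling. The string with tension $\mathcal T=\partial_a\F$ will end both of them. From \eqref{F0}, in theory A
\begin{equation}\label{TA}
\mathcal T=\begin{cases}
\frac12(2x+3y-3a)^2, & x<a,\quad \frac a3<y<a,\\[1mm]
(x+3y-2a)^2, & a<x<2a,\quad y<\frac a3,
\end{cases}
\end{equation}
and in theory B
\begin{equation}\label{TB}
\mathcal T=\begin{cases}
(x+2z-2a)(2x+2z-2a), & x<a,\quad \frac a2<z<a,\\[1mm]
(x+2z-2a)(x+4z-2a), & a<x<2a,\quad z<\frac a2 .
\end{cases}
\end{equation}

\subsubsection*{The edge $x=0$}

This edge is the non-freely acting orbifold $T^4/\Z_6$, with nine tensor multiplets and an abelian gauge group \cite{GHNV}. We treat theory A. For theory B replace $y$ by $z$.

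By \eqref{small}, $\frac12J^2=a(y-\frac a2)$. Let $c_0$ be the fundamental string, whose wrapped mass is now $a$, and let $c_1$ be the string whose wrapped mass is $y-a$. Then $J=yc_0+ac_1$, with
\begin{equation}
c_0^2=0,\qquad c_0\cdot c_1=1,\qquad c_1^2=-1 .
\end{equation}
These charges span a unimodular sublattice with negative definite complement. The gravitational anomaly vector $K$ has $K^2=9-n_T=0$. It also has $K\cdot c_0=0$, because the type II string has equal left and right central charges \cite{KSV}. So $K$ is a multiple of $c_0$. It is non-zero, since $K\cdot c_1\equiv c_1^2$ mod 2 \cite{MM}.

The wall $y=a$ shows that some string becomes tensionless at $y\geq a$. Let $c$ be the first to do so. Its tension depends on $y$, so $c\cdot c_0>0$ and $K\cdot c\neq0$. Without a non-abelian gauge group, a tensionless string has $(c^2,K\cdot c)=(-2,0)$ or $(-1,-1)$ \cite{HMV}. Hence $c$ is an E-string and $c\cdot c_0=1$. Write $c=c_1+jc_0+r$ with $r$ in the complement. Then $2j=-r^2\geq0$ and $J\cdot c=y-a+ja$, so $c=c_1$. The edge therefore ends at $y=a$ in a single E-string.

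Near this point we have the E-string theory on a circle with an $E_8$ holonomy. Its Coulomb branch is that of a local rational elliptic surface, whose $(-1)$-curves are flopped out in turn until the surface shrinks \cite{Estring}. The volume of the surface is $\mathcal T$. The first flop is at $y=a$, because an earlier wall $y-a=\kappa x$ with $\kappa>0$ would cross the edge $a=0$.

\begin{itemize}
\item In theory A nine curves are flopped, leaving $\mathbb P^2$. By \eqref{TA} it shrinks at $2x+3y=3a$, which gives the $E_0$ superconformal theory.
\item In theory B eight curves are flopped, leaving $\mathbb F_0$ or $\mathbb F_1$. The volume of $\mathbb F_1$ is $\varphi(\frac12\varphi+\epsilon)$, where $\varphi$ is the ruling and $\epsilon$ the exceptional curve. Comparison with \eqref{TB} gives either $\epsilon=\frac32x+z-a$, which is not integral, or $\epsilon=z-a$, which would be a ninth hypermultiplet on the same wall. So the surface is $\mathbb F_0$. One ruling shrinks at $x+2z=2a$, which gives an SU(2) gauge theory.
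\end{itemize}

\subsubsection*{The edges $y=0$ and $z=0$}

Appendix \ref{app:small} shows that these edges are type II strings on K3, and \eqref{small} gives $\frac12J^2=a(x-a)$. The wall $x=2a$ meets the edge at finite six-dimensional distance. A theory with $(1,1)$ supersymmetry has no tensor multiplets and no such points, so the supersymmetry is $(2,0)$.

The strings with wrapped masses $a$ and $x-a$ span a summand $\Gamma^{1,1}$ of $\Gamma^{5,21}=\Gamma^{1,1}\oplus\Gamma^{4,20}$. A tensionless string is a root orthogonal to the positive five-plane \cite{Witten95}. Both components of such a root have non-positive norm, so one of them vanishes. The root cannot lie in $\Gamma^{4,20}$, since the orbifold CFT is non-singular. It is therefore the root of $\Gamma^{1,1}$, and the edge ends at $x=2a$ in the $A_1$ $(2,0)$ theory.

On the twisted circle this becomes an SU(2) gauge theory with an adjoint hypermultiplet. The adjoint mass $\mu$ equals the mass of the broken gravitini, which by appendix \ref{app:small} is $3y$ in theory A and $2z$ in theory B. If $\ell$ is the W-boson mass, the hypermultiplet wall is at $\ell=\mu$, so $\ell=x-2a+\mu$. The Coulomb branch thus ends at $x+3y=2a$ or at $x+2z=2a$.

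These are exactly the zeros of the second lines of \eqref{TA} and \eqref{TB}. A further wall in the local theory would make $\mathcal T$ positive at $\ell=0$, so there is none. In theory A the surface is an $\mathbb F_0$ that shrinks to a point, which gives the $E_1$ superconformal theory.

\subsubsection*{The moduli spaces}

We first check that $\F_0>0$ away from the edges. Fix the two winding masses and increase $a$ from zero to the boundary just found. The function $\partial_a^2\F_0$ is convex in $a$ and vanishes at $a=0$. At the boundary, \eqref{TA} and \eqref{TB} give $\partial_a\F_0=0$ and $\partial_a^2\F_0\leq0$. So $\partial_a\F_0$ decreases monotonically from $6ww'$ to zero, and $\F_0>0$.

In theory B the two ends give the same line $x+2z=2a$. Together with the three edges it bounds a quadrilateral. Any wall through the interior must meet one of the three closed edges, and we have found all light BPS states there, including those at the vertices. The list of walls is therefore complete, and the exact result is
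\begin{equation}\label{FB}
\boxed{\ \F_{\rm B}=6axz-\tfrac53a^3+\Phi_6(x)+\Phi_2(z),\qquad a,x,z>0,\quad x+2z\geq2a .\ }
\end{equation}
At the point $x=2z=a$, two pairs of hypermultiplets with masses $x-a$ and $2z-a$ become massless on the SU(2) wall. These masses add up to the W-boson mass, as required for two fundamental flavours.

In theory A we obtain
\begin{equation}\label{FA}
\boxed{\ \F_{\rm A}=6axy-\tfrac53a^3+\Phi_6(x)+\Phi_3(y),\qquad a,x,y>0,\quad 2x+3y\geq3a,\quad x+3y\geq2a .\ }
\end{equation}
Here the argument leaves room for a wall that crosses both finite sides. Such a wall would lie in the triangle with vertices $(a,x,y)=(1,0,1)$, $(3,3,1)$ and $(1,2,0)$. Outside this triangle \eqref{FA} is exact. Inside it, an extra wall could only increase $\F$ or remove part of the region. Since $\F_0>0$ there, it could not create an infinite distance limit.

There is also evidence that no such wall exists. In the chamber $a<x<2a$, $\frac a3<y<a$, we find
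\begin{equation}
\mathcal T=\tfrac12(2x+3y-3a)^2-(x-a)^2 .
\end{equation}
This is the volume of $\mathbb P^2$ blown up at two points. Its three $(-1)$-curves have volumes $x-a$, $x-a$ and $3y-a$. They are precisely the two hypermultiplets of frame 6 and the one of frame 3 that become massless at the corner $(3,3,1)$.

\subsection{The strong coupling cusp}\label{sec:pentagon}

In theory C the edges $y=0$ and $z=0$ have the same internal CFTs as above, but the left-moving chirality is reversed. They therefore have $(1,1)$ supersymmetry and contain no tensionless strings at finite distance. By \eqref{small}, they end at the points
\begin{equation}
H_3:\ (a,y,z)=(1,0,1),\qquad H_2:\ (a,y,z)=(1,1,0),
\end{equation}
where a heterotic string on $T^4$ is weakly coupled. Define
\begin{equation}
\tilde y=\tfrac12(3y+2z-2a),\qquad \tilde z=\tfrac13(3y+4z-3a).
\end{equation}
Then \eqref{F0} becomes
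\begin{equation}\label{het}
\begin{aligned}
\F_0&=6ay\tilde y-6y^3+\tfrac43\big(\tfrac32y-\tilde y\big)_+^3&&\text{near }H_3,\\
\F_0&=6az\tilde z-4z^3+\tfrac32\big(\tfrac43z-\tilde z\big)_+^3&&\text{near }H_2 .
\end{aligned}
\end{equation}
So $a$ is the heterotic dilaton, $y$ or $z$ is the momentum mass, and $\tilde y$ or $\tilde z$ is the winding mass. Integrality of the charges in the basis $a,y,z$ means that a state of winding number $k/6$ has momentum $n\in\Z+\frac k2$ at $H_3$ and $n\in\Z+\frac k3$ at $H_2$.

The heterotic circle is twisted by an isometry $h$ of $\Gamma^{4,20}$, whose eigenvalues are found in appendix \ref{app:small}. The $h$-twisted ground state has degeneracy $\sqrt{\det(1-h)}$ \cite{NSV}. The left-moving vacuum energy is $-1+\frac14\sum\phi(1-\phi)$, summed over the twenty left-moving eigenvalues $\e(\phi)$ of $h^k$, with $0\leq\phi<1$. The results are in table \ref{tab:het}.

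\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & Right-moving $\phi$ & Left-moving $\phi$ & $\sqrt{\det(1-h)}$ & $E_{k=1}$ & $E_{k=2}$ & $E_{k=3}$\\
\hline\hline
$H_3$ & $4\times\frac12$ & $2\times\frac12,\ \ 9\times(\frac16,\frac56)$ & 8 & $-\frac14$ & $0$ & $\frac14$\\
$H_2$ & $2\times(\frac13,\frac23)$ & $2\times(\frac13,\frac23),\ \ 8\times(\frac16,\frac56)$ & 9 & $-\frac29$ & $\frac19$ & $0$\\
\hline
\end{tabular}
\caption{The heterotic twists and the vacuum energies of their twisted sectors.}
\label{tab:het}
\end{table}

Walls again come from states with $E=-nk/6<0$. The twisted ground states give 8 hypermultiplets with $(k,n)=(1,\frac32)$ at $H_3$, and 9 with $(k,n)=(1,\frac43)$ at $H_2$. These are the walls already present in \eqref{het}, with the correct positions and multiplicities.

Acting with one oscillator of mode number $\frac16$ gives a new wall. At $H_3$ it has $8\times9$ hypermultiplets with $n=\frac12$, and at $H_2$ it has $9\times8$ with $n=\frac13$. Since
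\begin{equation}
\tfrac12y-\tilde y=\tfrac13z-\tilde z=a-y-z,
\end{equation}
the two heterotic strings produce the same wall, with $N=72$. The next level has positive energy.

The only other solution of level matching is the untwisted vacuum, with $E=-1$ and $(k,n)=(6,1)$. It cannot give a vector multiplet, since the reflection \eqref{weyl} would produce momentum $\frac16$. So the heterotic moduli spaces extend to $\tilde y=0$ and $\tilde z=0$, where $\F$ must vanish. Adding the new wall to \eqref{het}, we find on these lines
\begin{equation}\label{sumrule}
\big(-6+\tfrac92+\tfrac32\big)y^3=0,\qquad\big(-4+\tfrac{32}9+\tfrac49\big)z^3=0 .
\end{equation}
This confirms $N=72$ and leaves no room for hypermultiplets at $(6,1)$.

As $\tilde y\to0$ the light states are those with $n=0$, which have $k$ even. The limit is thus the non-freely acting heterotic orbifold by $h^2$. Similarly, $\tilde z\to0$ gives the orbifold by $h^3$. Both elements act trivially on the right-movers, so both new edges have $(1,1)$ supersymmetry, and no wall can cross them.

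Along these edges $\partial_a\F$ equals $-6y(a-3y)$ and $-6z(a-2z)$. They therefore continue until they meet at
\begin{equation}
G:\ (a,y,z)=(6,2,3).
\end{equation}
Near $G$ we have $\F\simeq6a\tilde y\tilde z$, and the weakly coupled string is the type IIA dual of the six-dimensional heterotic string (see appendix \ref{app:small}).

The five edges now close up into a pentagon. Every wall must join two vertices. At least one of these is not $G$, so the wall is on our list. The exact result is
\begin{equation}\label{FC}
\boxed{\begin{gathered}
\ \F_{\rm C}=6ayz-\tfrac53a^3+\Phi_3(y)+\Phi_2(z)+12(a-y-z)_+^3,\ \\
a,y,z>0,\qquad 3y+2z>2a,\qquad 3y+4z>3a .
\end{gathered}}
\end{equation}
The walls are the five diagonals of the pentagon, and they carry $1,2,8,9$ and $72$ hypermultiplets.

Positivity follows much as before. By convexity of $\partial_a^2\F_{\rm C}$, the derivative $\partial_a\F_{\rm C}$ first decreases from $6yz$ and may then increase, but it ends at a non-positive value. So $\F_{\rm C}$ rises from zero and falls back to zero, and it is positive inside the pentagon.

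\subsection{Massless states at infinite distance}\label{sec:infinite}

The prepotentials are twice continuously differentiable, so the metric \eqref{metric} is bounded near any point with $\F>0$. Infinite distance limits therefore lie on the edges. They are collected in table \ref{tab:limits}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|l|}
\hline
Theory & Edges ($6D$ supersymmetry) & String vertices & Sides at finite distance\\
\hline\hline
A & $(2,2),\ (1,0),\ (2,0)$ & 2 type II & $E_0$ and $E_1$\\
B & $(2,2),\ (1,0),\ (2,0)$ & 2 type II & SU(2)\\
C & $(2,2),\ 4\times(1,1)$ & 3 type II, 2 heterotic & none\\
\hline
\end{tabular}
\caption{Boundaries of the quantum moduli spaces. Classically each is a triangle with three edges and three string vertices.}
\label{tab:limits}
\end{table}

Consider a string vertex, with dilaton $s$ and with momentum and winding masses $M_1\leq M_2$. The one-loop term vanishes on both adjacent edges, so $\F=6M_1M_2(s+O(M_2))$. For $s\gg M_2$ the metric is then
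\begin{equation}
\rmd s^2\simeq\tfrac12\big[(\rmd\log s)^2+(\rmd\log M_1)^2+(\rmd\log M_2)^2\big].
\end{equation}
Put $M_2=M_1^{\,r}$ on the surface $\F=1$. The ordering $M_1\leq M_2\leq s$ requires $-\frac12\leq r\leq1$. The lightest tower is the KK tower of mass $M_1$, and in terms of the distance $\Delta$ it behaves as
\begin{equation}\label{rate}
M_1\sim e^{-\lambda\Delta},\qquad\lambda=\frac1{\sqrt{1+r+r^2}},\qquad\frac1{\sqrt3}\leq\lambda\leq\frac2{\sqrt3}\,.
\end{equation}
The string scale is $\sqrt{\partial_s\F}\sim\sqrt{M_1M_2}$. At $r=1$ the oscillator tower is thus as light as the KK tower, and we have an emergent string limit. For $r<1$ a circle decompactifies first.

At any other point of an edge, including an endpoint with a tensionless string, we have $\F\simeq\frac12MJ^2$ with $J^2\neq0$. This is the case $r=-\frac12$. We conclude that the emergent string conjecture and the bound $\lambda\geq1/\sqrt{d-2}$ of \cite{sharp} hold in every infinite distance limit of these three moduli spaces.

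We can now return to four dimensions. When all BPS masses are large compared with the KK scale of the extra circle, the K\"ahler potential is $-\log\F(\mathrm{Im}\,t)$ up to small corrections, with $\mathrm{Im}\,t^I\propto\mathcal R_4X^I$. The KK tower of that circle has mass $\F^{-1/2}$ in Planck units. Let $\sigma_1,\sigma_2,\sigma_3\geq0$ be the logarithms of $s,M_1,M_2$ in the units of $\mathrm{Im}\,t$. The same estimate gives
\begin{equation}
\lambda=\frac{\sigma_1+\sigma_2+\sigma_3}{\sqrt{2(\sigma_1^2+\sigma_2^2+\sigma_3^2)}},\qquad\frac1{\sqrt2}\leq\lambda\leq\sqrt{\frac32}\,.
\end{equation}
This range contains the values $1/\sqrt2$ and $1$ found in \cite{GHNV}.

The limits of \cite{GHNV} are unchanged if the coupling is taken to zero first. At fixed coupling they behave differently. In theory B we have $a=U_2$ and $x=T_2/6$, and the corrected dilaton is $S_2=\F/6ax$. For $x\leq a$ the function $\F_{\rm B}$ increases with $z$, and on the SU(2) wall it equals $x(3a^2-ax-\frac13x^2)$. Hence
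\begin{equation}\label{bound}
S_2\geq\tfrac5{18}\,U_2\qquad\text{for}\quad T_2\leq6U_2 .
\end{equation}
For large $S_2$ and $T_2$, the fate of the classical cusps is as follows.
\begin{itemize}
\item $U\to i\infty$ at fixed $S$ and $T$. By \eqref{bound} this path meets the SU(2) wall at finite $U_2$. In theory A the path $T\to0$ is cut off in the same way, by the $E_0$ side.
\item $T\to i\infty$ at fixed $S$ and $U$. This is the weak coupling vertex of frame 2. It is an emergent string limit, which accounts for its rate $1/\sqrt2$.
\item $S\to0$, with $T\to i\infty$ and $U\to0$. The single classical vertex $a\to\infty$ of theory C is replaced by the three vertices $H_3$, $G$ and $H_2$.
\end{itemize}

\section{Conclusion and discussion}\label{sec:concl}

We have determined the infinite distance limits of three five-dimensional theories that arise from the $\Z_6$ orbifold of \cite{GHNV}, in the quantum corrected metric and at arbitrary coupling. The distance and emergent string conjectures hold in all of them. The set of limits is not the classical one, however. Some classical cusps are removed, and heterotic limits appear.

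The derivation rests on the assumptions of section \ref{sec:general}, and it tests them repeatedly. The coefficient of $a^3$ is the same in three different orbifolds and in the KK sum. The string tensions \eqref{TA} and \eqref{TB} factorise as the local field theories require. The multiplicity 72 is found in two heterotic models, and again from \eqref{sumrule} and from the gravitational coupling in appendix \ref{app:CS}.

Several questions remain open. We have not proved that the corner triangle of theory A is free of further walls. We have not treated the other fourteen double cusps of \cite{GHNV} at strong coupling, nor the instanton corrections in the interior of the four-dimensional moduli space. Finally, the two walls through $G$ carry two hypermultiplets and one hypermultiplet, in the same pattern as in frame 6, and both edges at $G$ have $(1,1)$ supersymmetry. This suggests that $G$ is the original string at the double cusp $(T,U)=(-3,-\frac12)$, but we have not established this identification.

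\appendix

\section{Details on the small radius limits}\label{app:small}

After T-duality, the limit $w\to0$ is the non-freely acting orbifold of $T^4$ by $g$, placed on a large circle. This circle is twisted by the quantum symmetry $h$, which acts as $\e(k/6)$ on sector $k$. States in sector $k$ therefore have KK masses $|k+6j|\,w$ with $j\in\Z$.

Let $n_k$ be the number of R-R ground states in sector $k$, so that $n_k$ counts vectors when the six-dimensional theory is non-chiral. In the untwisted sector the twist acts on them through one of the three angles, or through a sum or difference of two of them. None of these is an integer, so $n_0=0$. In the sectors $k=\pm1$ each twisted ground state contributes once, so $n_1=n_5=\nu$.

\emph{Frame 3.} Here $g^3=(-1)^{F_L}$. Orbifolding by it gives a type II string on $T^4$ again, with a new left-moving Ramond sector. The element $g^2$ then preserves half of the supercharges on each side. The result is a K3 model, whose 24 R-R ground states all have $k$ odd. Thus $n_1=n_5=9$ and $n_3=6$. The left-moving supercharges, and hence the four graviphotons, have $k=3$.

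\emph{Frame 2.} Here $g^2$ rotates one left-moving complex boson by $2\pi/3$ and acts trivially on the right-movers. Each of the sectors $k=2,4$ contains a left-moving Ramond ground state with four components. Together they restore maximal supersymmetry in the orbifold by $g^2$. The element $g^3$ keeps half of the supercharges on each side, and 8 of the 16 R-R vectors. We again obtain a K3 model, now with $n_1=n_5=8$, $n_2=n_4=4$ and $n_3=0$. The left-moving supercharges and the graviphotons have $k=2,4$.

It follows that the broken gravitini have mass $3y$ in frame 3 and $2z$ in frame 2. In the non-chiral case, string-string duality maps the graviphotons to the four right-moving heterotic currents and the other R-R vectors to the twenty left-moving ones. This gives the eigenvalues in table \ref{tab:het}.

It remains to identify the two edges at $G$. The elements $h^2$ at $H_3$ and $h^3$ at $H_2$ fix the positive four-plane, and their invariant lattices have discriminants $3^5$ and $2^8$ \cite{K3sym}. They contain no shift, because $h$ acts on the invariant lattice without fixed vectors and with order prime to theirs. Their twisted ground states have zero energy, with degeneracies $\sqrt{3^9/3^5}=9$ and $\sqrt{2^{16}/2^8}=16$. The two orbifolds thus have $2+2\cdot9=20$ and $4+16=20$ left-moving abelian currents. Both are toroidal heterotic models, dual to type IIA on K3.

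\section{Chern-Simons terms from the Kaluza-Klein towers}\label{app:CS}

At large radius the couplings can be checked by summing over the KK modes of maximal supergravity, following \cite{BGH,HMSV}. Let $\mathcal C(X)$ be the coefficient of $A\wedge R\wedge R$, normalised to equal $c_2\cdot J$ on a Calabi-Yau threefold. BPS states of mass $|\gamma|$ and Gopakumar-Vafa indices $n^0,n^1$ \cite{GV} contribute $\frac1{12}n^0|\gamma|^3$ to $\F$ and $-(n^0+12n^1)|\gamma|$ to $\mathcal C$.

Consider the theory with frames $p$ and $p'$, let $p''$ be the third frame, and put $s_p=4\sin^2(\pi l/p)$. The KK modes with momentum $n$ have
\begin{equation}
n^0=-\frac16\sum_l\e(nl/6)\,s_2s_3s_6,\qquad n^1=\frac16\sum_l\e(nl/6)\,s_ps_{p'} .
\end{equation}
The factor $s_{p''}$ is absent from $n^1$ because the supercharges rotated by $1/p''$ carry the spin that this index measures. We use the regularised sums
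\begin{equation}
\sum_{n>0}n\cos\frac{\pi nl}3=-\frac1{s_6},\qquad\sum_{n>0}n^3\cos\frac{\pi nl}3=\frac{6-s_6}{s_6^2}\,.
\end{equation}
Only $l=\pm1$ contribute to $\F$. They give $-\frac1{72}\cdot2\cdot12\cdot5\,a^3=-\frac53a^3$, in agreement with \eqref{oneloop}. Including the walls, the gravitational coupling is
\begin{equation}
\mathcal C=\kappa\,a-2\sum_{\text{walls}}N(-\gamma)_+,\qquad\kappa=\frac16\sum_{l=1}^5\frac{s_ps_{p'}(12-s_{p''})}{s_6}=20,\ 20,\ 44
\end{equation}
for theories A, B and C respectively.

For the shrinking string, $\partial_a\mathcal C$ equals $-6$ in the first chamber of \eqref{TA}. It equals $-4$ in the second chamber and in both chambers of \eqref{TB}. These are the values for $\mathbb P^2$ and $\mathbb F_0$. In theory C we find
\begin{equation}
\mathcal C(H_3)=\mathcal C(H_2)=24,\qquad\mathcal C(G)=264-2(9\cdot4+8\cdot3+72)=0,
\end{equation}
which are the values for a heterotic and a type II string.

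\end{document}
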